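\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}

\newcommand{\etal}{{\em et al.}}
\newcommand{\ip}[2]{\langle #1,\, #2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Short Proofs for Self-Approaching Networks and Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alamdari, Chan, Grant, Lubiw and Pathak proved that any $n$ points in the plane can be connected by a Steiner network of size $O(n)$ in which every two of the points are joined by a path with increasing chords. Their proof, and the later proofs known to us, depend on a hierarchical box decomposition and on further structure built over it.

We show that: (1) the theorem follows by overlaying twelve greedily built trees and counting their crossings with one area comparison, and the resulting network is planar; (2) the same argument, with more trees, recovers the recent $O(n/\varepsilon^{3/2})$ bound for noncrossing Steiner $(1+\varepsilon)$-spanners; (3) the characterization of the trees that have self-approaching drawings, also due to Alamdari \etal, has a short proof by inner products.
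\end{abstract}

\section{Introduction}

A curve has \emph{increasing chords} if, whenever $a,b,c,d$ occur on it in this order, $b$ and $c$ are no farther apart than $a$ and $d$. A traveller on such a curve, in either direction, never moves away from a point that still lies ahead. A curve with this property in one given direction is \emph{self-approaching}~\cite{IKL}.

Alamdari \etal~\cite{ACGLP} carried these notions over to graph drawings. The result of theirs that we take as the main theorem is that every set of $n$ terminals in the plane has an increasing-chord Steiner network with $O(n)$ vertices and edges. They prove it by building a compressed quadtree, routing each terminal to the corners of the squares that contain it, and linking the pairs of a well-separated pair decomposition~\cite{CK}.

Our first result is a proof that needs no decomposition of this kind. We split the directions into twelve cones. For each cone we merge the terminals, two at a time, into a tree whose edges point into that cone. The network is the overlay of the twelve trees. It has the required paths because, for any two terminals, a tree path leaving one must meet a tree path leaving the other. It has linear size because the edges of each tree lie in non-overlapping triangles of a fixed shape. The only outside facts used are the intermediate value theorem and Euler's formula. This is in Section~\ref{sec:networks}.

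The other structural theorem of~\cite{ACGLP} describes the trees that admit self-approaching drawings. We reprove it in Section~\ref{sec:trees}, replacing the angle sums along chains of turns by the fact that four disjoint closed right angles do not fit around a point. The two sections are independent. We do not revisit the results of~\cite{ACGLP} on testing a given drawing.

\section{Background}

We know of two later routes to the network theorem, and both give planar networks. Dehkordi, Frati and Gudmundsson~\cite{DFG} showed that Gabriel triangulations have increasing-chord paths between all pairs of vertices, a step that Lubiw and O'Rourke~\cite{LO} simplified. The linear size then comes from the quadtree-based meshing theorem of Bern, Eppstein and Gilbert~\cite{BEG}. More recently, Bhore \etal~\cite{Bhore}, improving on Arikati \etal~\cite{Arikati}, constructed noncrossing Steiner spanners of size $O(n/\varepsilon^{3/2})$ whose paths deviate from the straight direction by an angle of at most $\sqrt{\varepsilon}$. For a small constant $\varepsilon$ these paths have increasing chords. That construction refines balanced box decompositions of several linear images of the point set and overlays the results.

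Our proof combines three existing ideas. The closest earlier work is by Borradaile and Eppstein~\cite[Lemmas 6 and 7]{BE}. They overlay one system of angle-bounded paths for each cone, and connect two terminals by following two such paths to a crossing. We use the same routing. Their terminals lie on the boundary of a convex region, and their bound on the overlay is quadratic in the number of these terminals. Second, our tree is an affine image of the one produced by the greedy heuristic of Rao, Sadayappan, Hwang and Shor~\cite{RSHS} for rectilinear Steiner arborescences. Third, charging an intersection to the smaller of two objects is standard for fat objects~\cite{SO}, and Eppstein and Khodabandeh~\cite{EK} count the crossings of the greedy spanner in this way. What appears to be new is the link between these ideas: the greedy tree comes with disjoint triangles, so the overlay is linear for every point set.

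In Section~\ref{sec:trees}, the statement and the overall layout of the drawing come from~\cite{ACGLP}. Our argument for the forbidden tree is similar in spirit to the opening angles that N\"ollenburg and Prutkin~\cite{NP} use for greedy drawings.

\section{Preliminaries}

Write $D(a,b)$ for Euclidean distance. A curve is \emph{self-approaching} if $D(b,c)\le D(a,c)$ for all $a,b,c$ in order on it, and it has \emph{increasing chords} if $D(b,c)\le D(a,d)$ for all $a,b,c,d$ in order on it. A straight-line drawing of a graph is \emph{self-approaching} if it has a self-approaching path from each vertex to each other vertex. An \emph{increasing-chord Steiner network} for a point set $P$ is a straight-line drawing whose vertices include $P$ and in which every two points of $P$ are joined by a path with increasing chords.

A path is \emph{$xy$-monotone} if both coordinates are nondecreasing along it. Such a path has increasing chords, since $0\le c-b\le d-a$ holds in each coordinate.

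For trees we will use a form of the normal-line criterion of Icking \etal~\cite{IKL}.

\begin{lemma}\label{lem:criterion}
A straight-line drawing of a tree is self-approaching iff $\ip{v-u}{w-v}\ge 0$ for every path $u,v,\ldots,w$ in the tree.
\end{lemma}
\begin{proof}
As a point moves uniformly from $u$ to $v$, its squared distance to a fixed point $z$ is a convex function of time. So the distance is nonincreasing iff the derivative at $v$ is at most $0$, that is, iff $\ip{v-u}{z-v}\ge0$. A polygonal path is self-approaching iff this holds for each edge $uv$ and each point $z$ beyond $v$. By linearity it is enough to test the vertices.
\end{proof}

\section{Constructing increasing-chord Steiner networks}
\label{sec:networks}

Let $P$ be a set of $n\ge2$ points in the plane, and put $L=2\operatorname{diam}(P)$.

\begin{theorem}\label{thm:main}
$P$ has an increasing-chord Steiner network with $O(n)$ vertices and edges. The network can be chosen to have no crossings.
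\end{theorem}

We begin with the tree for a single cone. Let $C=\{xu+yv: x,y\ge0\}$, where $u$ and $v$ are unit vectors at an angle $\alpha$ with $0<\alpha\le30^\circ$. The \emph{$C$-triangle} with \emph{apex} $a$ and \emph{size} $s>0$ is the closed triangle with corners $a$, $a+su$ and $a+sv$. It has diameter $s$ and area $\frac12s^2\sin\alpha$.

\begin{lemma}\label{lem:tree}
There is a set $T$ of fewer than $2n$ directed segments, all with directions in $C$, such that:
\begin{enumerate}
\item[(a)] each point of $P$ starts a directed path in $T$ whose last segment has length $L$;
\item[(b)] the segments can be enclosed in $C$-triangles, one for each segment, with disjoint interiors.
\end{enumerate}
\end{lemma}
\begin{proof}
Use the coordinates $(x,y)$ given by the basis $u,v$. Write $a\le b$ for the coordinatewise order, so that $a\le b$ iff $b-a\in C$. Let $a\vee b$ be the coordinatewise maximum, and let $h(x,y)=x+y$.

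Keep a list of points, initially $P$, with repetitions allowed. While the list has at least two entries, do the following (Figure~\ref{fig:main}, left).
\begin{quote}
Choose two entries $a,b$ that minimize $t=h(a\vee b)$, and replace them by $a\vee b$. Draw the segment from $a$ to $a\vee b$, and enclose it in the $C$-triangle $\{z\ge a: h(z)\le t\}$. Do the same for $b$. Omit any segment of length zero, along with its triangle.
\end{quote}
When one entry $r$ remains, remove it, draw the segment from $r$ to $r+Lu$, and enclose this in the $C$-triangle with apex $r$ and size $L$. At most $2n-1$ segments are drawn, and (a) holds by construction.

For (b), consider the triangles of two entries $a$ and $c$, where $a$ leaves the list no later than $c$. Let $b$ and $t$ be as in the step that removes $a$. Then $c\ge c'$ for some entry $c'$, other than the entry $a$, that was on the list when this step began. Indeed, $c$ is either such an entry itself, or is obtained by taking maxima from such entries and from $a\vee b\ge b$. A point $z$ in both triangles therefore satisfies $z\ge a\vee c'$, and so $h(z)\ge t$ by the minimality of $t$. Thus $z$ is not interior to the triangle of $a$.
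\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\fill[black!15] (0,3)--(1,3)--(0,4)--cycle;
\fill[black!15] (1,2)--(2,2)--(1,3)--cycle;
\fill[black!15] (1,3)--(3,3)--(1,5)--cycle;
\fill[black!15] (3,0)--(6,0)--(3,3)--cycle;
\draw[thick] (0,3)--(3,3) (1,2)--(1,3) (3,0)--(3,3);
\draw[thick,->] (3,3)--(5.8,3);
\fill (0,3) circle (2.5pt) node[left] {$a$};
\fill (1,2) circle (2.5pt) node[below] {$b$};
\fill (3,0) circle (2.5pt);
\draw[fill=white] (1,3) circle (2.5pt) node[above right] {\small $a\vee b$};
\draw[fill=white] (3,3) circle (2.5pt) node[above right] {$r$};
\begin{scope}[shift={(9,0.6)}]
\draw[dashed] (0,0) rectangle (4,3.5);
\draw[thick,->] (0,0)--(1.2,0)--(2.6,0.8)--(4.8,0.8) node[right] {$A$};
\draw[thick,->] (4,3.5)--(4,2.7)--(3.2,1.3)--(3.2,-0.5) node[right] {$B$};
\fill (0,0) circle (2.5pt) node[left] {$p$};
\fill (4,3.5) circle (2.5pt) node[right] {$q$};
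\draw[fill=white] (3.2,0.8) circle (2.5pt) node[above left] {$z$};
\end{scope}
\end{tikzpicture}
\caption{Left: the tree for three points, drawn in the basis $u,v$, with all triangles but the last one shaded. Right: the paths from $p$ and $q$ must meet.}
\label{fig:main}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $i=0,\ldots,11$, let $C_i$ be the cone of directions from $i\cdot30^\circ$ to $(i+1)\cdot30^\circ$, and let $T_i$ be given by Lemma~\ref{lem:tree} for $C_i$. Overlay all the segments. Put a vertex at each endpoint and at each point where two nonparallel segments meet. Cut every segment at the vertices lying on it, and identify pieces that coincide. The result is a simple plane graph $N$ whose vertices include $P$.

\medskip\noindent\emph{Paths.}
Let $p,q\in P$ be distinct. A rotation by a multiple of $30^\circ$ only renumbers the cones, so we may assume that $p=(0,0)$ and $q=(X,Y)\in C_1$ in Cartesian coordinates. With $\lambda=\tan30^\circ$, this says that $\lambda X\le Y$ and $\lambda Y\le X$. Let $A$ be the path from $p$ in $T_0$, and let $B$ be the path from $q$ in $T_8$. Note that $C_8=-C_2$.

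The path $A$ advances at least $L/2\ge X$ to the right, with slopes in $[0,\lambda]$. So an initial part of it is the graph $y=f(x)$ of a continuous map $f\colon[0,X]\to[0,Y]$. Symmetrically, an initial part of $B$ is the graph $x=g(y)$ of a continuous map $g\colon[0,Y]\to[0,X]$. By the intermediate value theorem $g\circ f$ has a fixed point $x_0$, and then $z=(x_0,f(x_0))$ lies on both paths (Figure~\ref{fig:main}, right). No segment of $A$ is parallel to one of $B$, so $z$ is a vertex of $N$. Follow $A$ from $p$ to $z$, and then $B$ backwards from $z$ to $q$. All directions on this path lie in $C_0\cup C_2$, so it is $xy$-monotone and has increasing chords.

\medskip\noindent\emph{Size.}
Define the size of a segment to be the size of its triangle, and charge each intersecting pair of segments to a member of smaller or equal size. Fix a segment $e$ of size $s$ and a tree $T_j$. For each segment of $T_j$ that meets $e$ and has size at least $s$, shrink its triangle to size $s$ about a point where it meets $e$. Each shrunken triangle stays inside the original one, so their interiors are disjoint. Each has area $s^2/4$. Each also meets $e$, and so lies within distance $2s$ of the apex of the triangle of $e$. Comparing areas, there are at most $4\pi s^2/(s^2/4)=16\pi$ of them.

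Hence each of the fewer than $24n$ segments is charged at most $12\cdot16\pi$ times. So $N$ has $O(n)$ vertices, and by Euler's formula it has $O(n)$ edges.
\end{proof}

The construction matches the running time in~\cite{ACGLP}. The greedy tree can be computed in $O(n\log n)$ time~\cite{RSHS}, and since only $O(n)$ pairs of segments meet, a plane sweep~\cite{BO} computes the overlay within the same bound.

Narrower cones give the size bound of Bhore \etal~\cite{Bhore}.

\begin{corollary}
For $0<\varepsilon\le1$ there is a plane straight-line graph with $O(n/\varepsilon^{3/2})$ vertices and edges in which any two points $p,q\in P$ are joined by a path whose edges all make an angle of at most $\sqrt\varepsilon$ with $q-p$. This path has length at most $(1+\varepsilon)D(p,q)$.
\end{corollary}
\begin{proof}
Use $2k$ cones of angle $\alpha=\pi/k$, where $k=\lceil2\pi/\sqrt\varepsilon\,\rceil>6$. For $q-p\in C_1$, take coordinates along the unit vectors that bound $C_0\cup C_1\cup C_2$, and put $\lambda=\sin\alpha/\sin2\alpha<1$. Then $C_0=\{0\le y\le\lambda x\}$ and $C_2=\{0\le x\le\lambda y\}$. Again $\lambda X\le Y$ and $\lambda Y\le X$, and $X,Y\le D(p,q)$ because $3\alpha<90^\circ$. So the paths from $p$ in $T_0$ and from $q$ in $T_{k+2}$ meet exactly as before. The combined path has directions in $C_0\cup C_2$, all within $2\alpha\le\sqrt\varepsilon$ of $q-p$. Its length is at most $D(p,q)/\cos\sqrt\varepsilon\le(1+\varepsilon)D(p,q)$.

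In the area comparison, $16\pi$ becomes $8\pi/\sin\alpha=O(k)$. There are $2k$ trees and fewer than $4kn$ segments, so the overlay has size $O(k^3n)$.
\end{proof}

\section{Recognizing trees with self-approaching drawings}
\label{sec:trees}

We recall two trees from~\cite{ACGLP}. The \emph{crab} is obtained from a single edge in two rounds, each of which attaches two new leaves to every leaf. A \emph{windmill} has a centre $o$ and three copies of a \emph{sweep}. A sweep consists of a path $v_1,\ldots,v_k$, called the \emph{shaft}, and one pendant edge, which we call a \emph{twig}, at each of $v_1,\ldots,v_{k-1}$. It is joined to the centre by the edge $ov_1$.

\begin{theorem}\label{thm:trees}
A tree with a vertex of degree at least $4$ has a self-approaching drawing iff it is a subdivision of $K_{1,4}$. For a tree $T$ of maximum degree at most $3$, the following are equivalent:
\begin{enumerate}
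\item[(i)] $T$ has a self-approaching drawing;
\item[(ii)] $T$ contains no subdivision of the crab;
\item[(iii)] $T$ is a subgraph of a subdivision of a windmill.
\end{enumerate}
Whether a tree has a self-approaching drawing can be decided in linear time.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:criterion} has two immediate consequences for a self-approaching drawing of a tree. First, any two edges at a vertex form an angle of at least $90^\circ$. Second, if two edges leave $v$ in opposite directions, then every other branch at $v$ lies on the line through $v$ perpendicular to them, and so contains no vertex of degree $3$ or more. Hence a vertex of degree at least $4$ has exactly four edges, they form a cross, and all four branches are paths. Conversely, a subdivision of $K_{1,4}$ can be drawn on the coordinate axes.

\medskip\noindent\emph{(i) implies (ii).}
Suppose that $T$ has a self-approaching drawing and contains a subdivided crab. Four vertices of this crab carry two pendant paths each. For such a vertex $v$, let $a,a'$ be its neighbours on those paths, and let $W_v$ be the closed cone generated by $a-v$ and $a'-v$. By the two facts above, these vectors form an angle in $[90^\circ,180^\circ)$. So two of the four cones, say $W_v$ and $W_w$, share a vector $d\ne0$.

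Let $b,b'$ be the neighbours of $w$ on its pendant paths. Since $d\in W_v$, Lemma~\ref{lem:criterion} gives $\ip{b-v}{d}\le0$ and $\ip{b'-v}{d}\le0$. Since $d\in W_w$, it gives $\ip{v-w}{d}\le0$. Adding, we get $\ip{b-w}{d}\le0$ and $\ip{b'-w}{d}\le0$. But $d$ is a nonnegative combination of $b-w$ and $b'-w$, so $\ip dd\le0$, a contradiction.

\medskip\noindent\emph{(ii) implies (iii).}
Let $K$ be the smallest subtree containing all vertices of degree $3$. Every leaf of $K$ has two edges of $T$ outside $K$. If $K$ has four or more leaves, then the subtree spanned by four of them, together with their eight outside edges, is a subdivided crab. Otherwise $K$ is empty, a path, or a subdivided $K_{1,3}$, and the rest of $T$ consists of pendant paths. Lay $K$ along one shaft of a large windmill, or along all three from the centre. The pendant paths then fit into subdivided twigs and into the subdivided edges that continue the shafts beyond the ends of $K$.

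This also shows that (ii) holds iff $K$ has at most three leaves. Since $K$ can be found in linear time by pruning leaves, the last assertion of the theorem follows from the characterization.

\medskip\noindent\emph{(iii) implies (i).}
A drawing stays self-approaching if we place new vertices on its edges or pass to a subtree. So it is enough to draw a windmill. Fix angles
\[
30^\circ<\varphi_1<\theta_1<\varphi_2<\theta_2<\cdots<\varphi_{k-1}<\theta_{k-1}<60^\circ .
\]
Put $o=(0,0)$ and $v_1=(1,0)$. Draw $v_jv_{j+1}$ with direction $\theta_j$ and length $\delta$, and draw the twig from $v_j$ with direction $\varphi_j-90^\circ$ and length $\eta\le\delta$. Rotate this sweep about $o$ by $\pm120^\circ$ to get the other two. We choose $\delta$ small, and then $\eta$ small. Every edge of the first sweep, directed away from $o$, has its direction in $(-60^\circ,60^\circ)$.

We check that $\ip{v-u}{w-v}>0$ for every path $u,v,\ldots,w$ with $w\ne v$. By symmetry, we may assume that the edge $uv$ is $ov_1$ or lies in the first sweep.
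\begin{enumerate}
\item \emph{The edge is $ov_1$.} If $u=o$, then $w-v$ is a sum of vectors with directions in $(-60^\circ,60^\circ)$. If $v=o$, the inner product tends to $1/2$ as $\delta\to0$.
\item \emph{The edge is in the sweep and $w$ is not.} The direction of $v-u$ differs from $180^\circ$ by less than $60^\circ$. As $\delta\to0$, the direction of $w-v$ tends to $150^\circ$, $180^\circ$ or $210^\circ$.
\item \emph{The edge is in the sweep and $w$ is on its shaft.} If $uv$ is a shaft edge, the claim holds because the $\theta_i$ differ by less than $30^\circ$. If $uv$ is the twig at $v=v_j$, then $\ip{v-u}{v_{i+1}-v_i}$ has the sign of $\sin(\theta_i-\varphi_j)$, which is positive for $i\ge j$ and negative for $i<j$. Sum along the shaft from $v_j$ to $w$.
\item \emph{The edge is in the sweep and $w$ is the tip of one of its twigs.} If this twig is attached at $w'\ne v$, the claim follows for small $\eta$ from case~3 for $w'$, since the direction of $v-u$ does not depend on $\eta$. If it is attached at $v$, the claim is case~3 for the reversed path $w,v,u$.
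\end{enumerate}
By Lemma~\ref{lem:criterion}, the drawing is self-approaching.
\end{proof}

\section{Conclusions}

Linear-size increasing-chord Steiner networks in the plane need only a greedy merging rule, a crossing of two paths, and an area bound. Two extensions beyond the statement of the theorem are known by the older methods, and our proof gives neither. We leave them as questions about the method:
\begin{itemize}
\item Alamdari \etal~\cite{ACGLP} remark that their construction extends to any fixed dimension. The merging rule makes sense for simplicial cones in $\mathbb{R}^d$, but the two paths no longer have to meet. Is there an equally simple replacement for that step?
\item The networks of~\cite{DFG} have increasing-chord paths between Steiner points as well as between terminals. Can this be obtained from greedy trees, without a meshing theorem?
\end{itemize}

\end{document}
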